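\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Resilience for all orientations of a Hamilton cycle]{Sparse Random Digraphs Resiliently Contain Every Orientation Of A Hamilton Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>0$ and $p\ge(\log n)^{1000}/n$. We prove that with high probability every spanning subdigraph of the random digraph $D(n,p)$ with minimum semi-degree at least $(1/2+\alpha)np$ contains every orientation of a Hamilton cycle. For oriented spanning subgraphs of $G(n,p)$ we show that $(3/8+\alpha)np$ is enough. Both constants are best possible. The results follow from a deterministic theorem about sparse expanders.
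\end{abstract}
\maketitle

\section{Introduction}

A \emph{digraph} has no loops and at most one edge in each direction between any two vertices. It is an \emph{oriented graph} if no two vertices are joined in both directions. Its \emph{minimum semi-degree} $\delta^0$ is the smallest of all its indegrees and outdegrees. In the random digraph $D(n,p)$ each of the $n(n-1)$ possible edges is present independently with probability~$p$.

In dense digraphs the semi-degree needed for a Hamilton cycle hardly depends on whether we want the directed cycle or all orientations. H\"aggkvist and Thomason~\cite{HT95} showed that $(1/2+o(1))n$ forces every orientation, and the exact bounds were found in~\cite{DKMOT,DM}. For oriented graphs the constant is~$3/8$. This was proved for the directed cycle by Kelly, K\"uhn and Osthus~\cite{KKO} and for all orientations by Kelly~\cite{Kelly}. The corresponding exact results are due to Keevash, K\"uhn and Osthus~\cite{KeKO} and to Wang, Wang and Zhang~\cite{WWZ}.

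The study of \emph{local resilience} asks whether such theorems remain true inside a sparse random graph. Lee and Sudakov~\cite{LS} showed that Dirac's theorem does. Hefetz, Steger and Sudakov~\cite{HSS} proved that if $p\gg \log n/\sqrt n$ then with high probability (w.h.p.) every spanning subdigraph of $D(n,p)$ with minimum semi-degree at least $(1/2+\alpha)np$ has a directed Hamilton cycle. Ferber, Nenadov, Noever, Peter and \v{S}kori\'c~\cite{FNNPS} extended this to polylogarithmic~$np$, and Montgomery~\cite{MontRes} obtained the optimal range of~$p$.

Arbitrarily oriented Hamilton cycles in $D(n,p)$ itself were studied by Ferber and Long~\cite{FL}, and Montgomery~\cite{MontCyc} found the threshold for containing all of them. To our knowledge the resilience of this property in sparse random digraphs has remained open. We determine it for all $p$ down to a polylogarithmic factor above the threshold.

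\begin{theorem}\label{thm:digraph}
Let $\alpha>0$ and $p\ge(\log n)^{1000}/n$. Then w.h.p.\ every spanning subdigraph $H$ of $D(n,p)$ with $\delta^0(H)\ge(1/2+\alpha)np$ contains every orientation of a Hamilton cycle.
\end{theorem}

We also obtain a sparse version of the $3/8$ theorem. We are not aware of an earlier result of this kind even for the directed cycle.

\begin{theorem}\label{thm:oriented}
Let $\alpha>0$ and $p\ge(\log n)^{1000}/n$. Then w.h.p.\ every orientation $H$ of a spanning subgraph of $G(n,p)$ with $\delta^0(H)\ge(3/8+\alpha)np$ contains every orientation of a Hamilton cycle.
\end{theorem}

We have not optimised the exponent of the logarithm. We expect both theorems to hold for $p\ge C(\alpha)\log n/n$, but our method does not reach this range.

\subsection{Sparse Expanders}
In the dense setting, robust outexpansion in the sense of K\"uhn, Osthus and Treglown~\cite{KOT} together with linear semi-degree forces every orientation of a Hamilton cycle. This was shown by Taylor~\cite{Taylor}, and DeBiasio~\cite{DeB} has given a proof without the Regularity lemma. We use the following sparse counterpart. Write $e(X,Y)$ for the number of edges $xy$ with $x\in X$ and $y\in Y$, where $X$ and $Y$ may intersect. A digraph $H$ on $n$ vertices is a \emph{$(d,\lambda,\nu)$-expander} if the following hold.
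\begin{itemize}
\item[(E1)] $\delta^0(H)\ge d/3$.
\item[(E2)] $e(X,Y)\le \frac dn|X||Y|+\lambda\sqrt{|X||Y|}$ for all $X,Y\subseteq V(H)$.
\item[(E3)] $e(X,Y)\ge\nu dn$ whenever $|X|,|Y|\ge n/100$ and $|X|+|Y|\ge(1-\nu)n$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $k\in\mathbb N$ and $0<\nu\le1/100$ there is $n_0$ such that the following holds. Let $n\ge n_0$, $d\le n$ and $1\le\lambda\le d/(\log n)^{400}$. Let $H_1,\dots,H_k$ be $(d,\lambda,\nu)$-expanders on a common set $V$ of $n$ vertices. Then for every $\sigma\in[k]^n$ there is an ordering $v_1,\dots,v_n=v_0$ of $V$ with $v_{i-1}v_i\in E(H_{\sigma_i})$ for all $i\in[n]$.
\end{theorem}

Reversing all edges of an expander gives another expander. Applying Theorem~\ref{thm:main} to $H$ and its reverse shows that a single such expander $H$ contains every orientation of a Hamilton cycle.

\subsection{Extremal Examples}
Fix a digraph $H_0$ on $n$ vertices with $\delta^0(H_0)\ge(\delta-o(1))n$ and no directed Hamilton cycle. If $np\gg\log n$ then w.h.p.\ the edges of $H_0$ which are present in the random host form a digraph with minimum semi-degree at least $(\delta-o(1))np$. Two disjoint complete digraphs give $\delta=1/2$, and the oriented graphs constructed by H\"aggkvist~\cite{Hag} give $\delta=3/8$. So neither constant in Theorems~\ref{thm:digraph} and~\ref{thm:oriented} can be lowered.

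\subsection{Colour Patterns}
Bowtell, Morris, Pehova and Staden~\cite{BMPS} proved that in a collection of graphs with minimum degree $(1/2+o(1))n$ one can prescribe, for each edge of a Hamilton cycle, the graph from which it is taken. For boundedly many graphs Theorem~\ref{thm:main} gives a sparse version.

\begin{corollary}\label{cor:pattern}
Let $\alpha>0$, $k\in\mathbb N$ and $p\ge(\log n)^{1000}/n$. Then w.h.p.\ the following holds for all spanning subgraphs $G_1,\dots,G_k$ of $G(n,p)$ with minimum degree at least $(1/2+\alpha)np$ and all $\sigma\in[k]^n$. There is a Hamilton cycle whose $i$th edge lies in $G_{\sigma_i}$ for every~$i$.
\end{corollary}

\subsection{Overview of the Proof}
As in~\cite{Kelly}, we cut most of the cycle into long paths, which are embedded randomly, and short paths, which link them. We finish with the absorbing method~\cite{RRS}, which was also used in~\cite{FNNPS}. An arbitrary orientation causes two difficulties which the directed cycle does not.

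First, we would like to grow the long paths simultaneously, by matching their ends into a fresh set of vertices at each step. But different ends need edges in different directions, and a fresh vertex might be adjacent to all of its neighbouring ends in the wrong direction. To prevent this we track, for each future vertex, the expected number of paths that would hit it if every path continued as a random walk with its own pattern. We choose the matchings so that these loads never rise much above~$1$.

Second, inserting a vertex into a path shifts the pattern of everything after it. Our absorber therefore never changes the length of a path. It only exchanges segments of length about $\log n/\log\log n$ which have the same pattern. There are $n^{o(1)}$ patterns of this length, so repetitions are plentiful in any cycle. At the same time the segments are long enough for the exchanging structure to exist in a sparse digraph.

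Section~\ref{sec:tools} contains notation and tools. We connect vertices in Section~\ref{sec:connect}, embed the long paths in Section~\ref{sec:approx} and build the absorber in Section~\ref{sec:absorb}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the other results are deduced in Section~\ref{sec:random}.

\section{Notation and Tools}\label{sec:tools}

Throughout Sections~\ref{sec:tools}--\ref{sec:proof} we work under the assumptions of Theorem~\ref{thm:main}, with $n$ large in terms of $k$ and~$\nu$. By doubling $k$ we may assume that the reverse of each $H_c$ is also one of $H_1,\dots,H_k$. Logarithms are natural. Put
\[
p:=d/n,\qquad \La:=\log n,\qquad \ell:=\lceil\La/\log\La\rceil .
\]
Note that $d\ge\La^{400}$ and $\ell=o(\La)$.

If $uv\in E(H_c)$ we write $u\to_c v$ and call $v$ a \emph{$c$-neighbour} of~$u$. A \emph{word} is a finite sequence of elements of~$[k]$. Given a word $\tau=\tau_1\dots\tau_j$, a \emph{$\tau$-path} from $v_0$ to $v_j$ is a sequence of distinct vertices $v_0,\dots,v_j$ with $v_{i-1}\to_{\tau_i}v_i$ for all~$i$.

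We use the Chernoff bound in the following form. If $X$ is a sum of independent random variables with values in $[0,b]$, $\mathbb EX\le\mu$ and $0<\xi\le1$, then
\[
\Pr(|X-\mathbb EX|\ge\xi\mu)\le2\exp(-\xi^2\mu/3b).
\]
The same bound with $b=1$ holds for hypergeometric variables. We also need the following two results.

\begin{theorem}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $(\mathcal F_i)_{i\in J}$ be finitely many families of sets of size at most~$h$. Suppose that for every non-empty $I\subseteq J$ and every set $W$ with $|W|\le(2h-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal F_i$ is disjoint from~$W$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$, $i\in J$.
\end{theorem}

\begin{lemma}[Montgomery~\cite{MontTrees}]\label{lem:template}
For every sufficiently large $z$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Z_0$, where $Y\cap Z_0=\emptyset$, $|X|=3z$ and $|Y|=|Z_0|=2z$, with the following property. For every $S\subseteq Z_0$ of size $z$ there is a perfect matching between $X$ and $Y\cup S$.
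\end{lemma}

\section{Reservoirs and Connecting Paths}\label{sec:connect}

For $W\subseteq V$ and $\rho>0$ let $B_\rho(W)$ be the set of vertices which, for some $c\in[k]$, have at least $\rho d$ $c$-neighbours in~$W$.

\begin{lemma}\label{lem:small}
Let $\rho\ge\La^{-20}$ and $W\subseteq V$.
\begin{itemize}
\item[(i)] If $|W|\le\rho n/2$ then $|B_\rho(W)|\le\La^{-100}|W|$.
\item[(ii)] If $|W|\le\rho n/4$ then there is a set $W^*$ with $W^*=W\cup B_\rho(W^*)$ and $|B_\rho(W^*)|\le2\La^{-100}|W|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices with at least $\rho d$ $c$-neighbours in $W$, for a fixed~$c$. By (E2) we have $\rho d|X|\le\rho d|X|/2+\lambda\sqrt{|X||W|}$, so $|X|\le(2\lambda/\rho d)^2|W|$. Summing over $c$ gives~(i).

For (ii) we may assume that $W\ne\emptyset$. Start with $W^*=W$ and add vertices of $B_\rho(W^*)\sm W^*$ one at a time for as long as possible. All added vertices remain in $B_\rho(W^*)$, so by (i) the size of $W^*$ never reaches $2|W|$. Now apply (i) to the final set.
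\end{proof}

An \emph{$m$-reservoir} is a union $R$ of disjoint sets $R_0,\dots,R_{2\ell}\subseteq V$ of size $m$ such that the following hold for all $c\in[k]$ and $i\ne j$.
\begin{itemize}
\item[(R1)] Every vertex of $V$ has at least $pm/4$ $c$-neighbours in $R_i$.
\item[(R2)] If $X\subseteq R_i$ and $Y\subseteq R_j$ satisfy $|X|,|Y|\ge m/50$ and $|X|+|Y|\ge(1-\nu/2)m$, then $H_c$ has an edge from $X$ to~$Y$.
\end{itemize}

\begin{lemma}\label{lem:reservoir}
Let $n/\La^{11}\le m\le n/\La^2$. Then w.h.p.\ uniformly random disjoint sets $R_0,\dots,R_{2\ell}$ of size $m$ form an $m$-reservoir.
\end{lemma}

\begin{proof}
(R1) follows from (E1) and the Chernoff bound. For (R2) we use the fingerprint method of Kleitman and Winston~\cite{KW}. Fix $c$ and suppose that $H_c$ has no edge from $X$ to~$Y$. Start with $T=\emptyset$ and $Y^*=V$. While some $x\in X$ has at least $\nu d$ $c$-neighbours in $Y^*$, add $x$ to $T$ and delete its $c$-neighbours from~$Y^*$. At the end let $X^*$ be the set of all vertices with fewer than $\nu d$ $c$-neighbours in~$Y^*$. Then $X\subseteq X^*$, $Y\subseteq Y^*$ and $e(X^*,Y^*)<\nu dn$. So (E3) gives
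\begin{equation}\label{eq:container}
\min\{|X^*|,|Y^*|\}<n/100\quad\text{or}\quad|X^*|+|Y^*|<(1-\nu)n.
\end{equation}
The pair $(X^*,Y^*)$ is determined by $c$ and $T$, and $|T|\le n/\nu d$. Hence at most $\exp(n/\La^{300})$ sets arise as $X^*$ or $Y^*$. By the Chernoff bound, w.h.p.\ each such set $S$ satisfies $|S\cap R_i|\le(|S|/n+\nu/4)m$ for all~$i$. Together with~\eqref{eq:container} this gives (R2).
\end{proof}

A \emph{request} is a triple $(x,y,\tau)$, where $x\ne y$ are vertices and $\tau$ is a word. It asks for a $\tau$-path from $x$ to~$y$.

\begin{lemma}\label{lem:connect}
Let $R$ be an $m$-reservoir with $m\ge n/\La^{11}$. Consider a collection of requests with ends outside $R$, in which each vertex is an end at most $100$ times. Suppose that each requested path has at least $\ell$ internal vertices, and that they have at most $m/\La^2$ internal vertices in total. Then the requests can be met by internally disjoint paths whose internal vertices lie in~$R$.
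\end{lemma}

\begin{proof}
Cut the long requests by prescribing distinct vertices of $R_0$ at suitable positions. In this way we may assume that each path has between $\ell$ and $2\ell$ internal vertices, which must now lie in $R\sm R_0$. We apply Theorem~\ref{thm:haxell} to the families of possible interiors. So let $I$ be a non-empty set of requests and let $|W|\le4\ell|I|$. We have to meet one request in $I$ by a path whose interior avoids~$W$.

Apply Lemma~\ref{lem:small}(ii) with $\rho=m/20n$ to obtain $W^*$. Then $|W^*|\le8\ell m/\La^2\le\nu m/4$. Call a vertex \emph{good} if it is not in $B_\rho(W^*)$. All vertices outside $W^*$ are good. By (R1), a good vertex has at least $pm/5$ $c$-neighbours in $R_i\sm W^*$ for all $c$ and~$i$. Since $100|B_\rho(W^*)|<|I|$, some request $(x,y,\tau)$ in $I$ has two good ends. Let $j$ be the number of internal vertices of its path.

Put $S_0:=\{x\}$ and for $1\le i\le j$ let $S_i$ be the set of $\tau_i$-neighbours of $S_{i-1}$ in $R_i\sm W^*$. Then $S_{i-1}\subseteq B_{m/5n}(S_i)$, so Lemma~\ref{lem:small}(i) gives
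\[
|S_i|\ge\min\{\La^{100}|S_{i-1}|,\,m/10\}.
\]
If $|S_{i-1}|\ge m/10$ then we apply (R2) to $S_{i-1}$ and the set of vertices in $R_i$ which are not its $\tau_i$-neighbours. This gives
\[
|S_i|\ge\min\{|S_{i-1}|+\nu m/4,\,9m/10\}.
\]
Hence $|S_i|\ge9m/10$ for all $i\ge\ell/100+4/\nu+2$, and in particular for $i=\lceil j/2\rceil$. Now argue in the same way from $y$, passing through $R_j,R_{j-1},\dots$ and using the reversed digraphs. This reaches at least $9m/10$ vertices of $R_{\lceil j/2\rceil}$. The two sets meet, and we obtain the required path.
\end{proof}

\section{An Approximate Embedding Lemma}\label{sec:approx}

Put
\[
\eps:=\La^{-30},\qquad L:=\lceil\La^{14}\rceil,\qquad K:=\La^{300},\qquad\Delta:=(1+\eps)K.
\]
We first find a matching which respects many weight functions. The method of splitting at random and then picking colour classes independently is that of Alon and Yuster~\cite{AY} and of Ehard, Glock and Joos~\cite{EGJ}, who prove much more general results. We include the short proof of the case that we need. The weight of a set of edges is the sum of their weights.

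\begin{lemma}\label{lem:matching}
Let $B$ be a bipartite graph with classes $I$ and $Y$ of size at most~$n$. Suppose that all degrees are at most $\Delta$ and that all degrees in $I$ are at least $(1-\eps)K$. Let $\Omega$ be a set of at most $n$ functions $\omega\colon E(B)\to[0,1/K]$, each with $\omega(E(B))\le\Delta$. Then $B$ has a matching $M$ with $|M|\ge(1-4\eps)|I|$ and $\omega(M)\le1+\eps$ for all $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $r:=\lceil\La^{200}\rceil$. Put each vertex of $Y$ independently into a uniformly random one of $Y_1,\dots,Y_r$. The edges at any vertex have total weight at most~$2$. So by the Chernoff bound we can fix an outcome in which, for all $j\in[r]$,
\begin{itemize}
\item each $i\in I$ has $(1\pm\eps/4)d_B(i)/r$ neighbours in $Y_j$;
\item for each $\omega\in\Omega$, the edges meeting $Y_j$ have weight at most $2\Delta/r$.
\end{itemize}
In particular, the edges between one vertex $i$ and $Y_j$ have weight at most $2/r$. Now split $I$ at random into $I_1,\dots,I_r$ in the same way, and let $B_j:=B[I_j,Y_j]$. Put $q:=\lceil(1+\eps/4)\Delta/r\rceil$. By the Chernoff bound we can fix an outcome in which every $B_j$ has maximum degree at most $q$, and every $\omega\in\Omega$ satisfies
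\[
\sum_{j}\omega(E(B_j))\le q\qquad\text{and}\qquad\max_j\omega(E(B_j))\le4\Delta/r^2\le\La^{-99}.
\]
By K\H{o}nig's theorem each $B_j$ splits into $q$ matchings, some possibly empty. Choose one of them uniformly at random, independently for each $j$, and let $M$ be the union. Then $\omega(M)$ has mean at most $1$ and is a sum of independent variables in $[0,\La^{-99}]$. So w.h.p.\ $\omega(M)\le1+\eps$ for all $\omega\in\Omega$. Each $i\in I$ is covered with probability at least $(1-\eps/4)(1-\eps)K/rq\ge1-3\eps$. By Markov's inequality, $|M|\ge(1-4\eps)|I|$ with probability at least $1/4$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $U\subseteq V$ with $|U|\ge(1-\nu)n$ and $\delta^0(H_c[U])\ge d/4$ for all~$c$. Let $t:=\lfloor(1-\eps)|U|/L\rfloor$ and let $\tau^1,\dots,\tau^t$ be words of length $L-1$. Then there is a set $I\subseteq[t]$ with $|I|\ge(1-4\eps L)t$ such that $U$ contains disjoint $\tau^i$-paths for $i\in I$.
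\end{lemma}

\begin{proof}
We first claim that for each $c$ there is a weighting $P_c\colon E(H_c[U])\to[0,1/\nu d]$ in which every vertex has inweight and outweight exactly~$1$. By the max-flow min-cut theorem it suffices to show that
\[
e(X,Y)\ge\nu d\,(|X|+|Y|-|U|)\qquad\text{for all }X,Y\subseteq U.
\]
We may assume that $|X|+|Y|>|U|$ and, by symmetry, that $|X|\le|Y|$. If $|X|\ge n/100$ then we are done by (E3). Otherwise $|U\sm Y|<|X|<n/100$, and (E2) gives
\[
e(X,Y)\ge d|X|/4-p|X|^2-\lambda|X|\ge d|X|/5,
\]
which is enough. This proves the claim.

Put each vertex of $U$ independently into a uniformly random one of $V_1,\dots,V_L$. Let $V_0$ be a copy of $V_L$; it only provides starting points and will not be part of the paths. For $j\in[L]$ and $c\in[k]$ form a bipartite graph $F_j^c$ by keeping each edge $e$ of $H_c$ from $V_{j-1}$ to $V_j$ independently with probability $(1-\eps/2)KLP_c(e)\le1$. Given that a vertex lies in $V_{j-1}$ or in $V_j$, its degree in $F^c_j$ is a sum of independent indicators with mean $(1-\eps/2)K$. So we can fix an outcome in which $|V_0|\ge t$ and all degrees in all $F_j^c$ lie between $(1-\eps)K$ and~$K$.

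Index the letters of $\tau^i$ as $\tau^i_2,\dots,\tau^i_L$ and put $\tau^i_1:=1$. For $0\le j<h\le L$, $x\in V_j$ and $z\in V_h$, let $w_i(x,z)$ be $K^{-(h-j)}$ times the number of sequences $x=y_j,\dots,y_h=z$ with $y_{g-1}y_g\in F_g^{\tau^i_g}$ for all $j<g\le h$. Since all degrees are at most $K$,
\begin{equation}\label{eq:w}
w_i(x,z)\le1/K\qquad\text{and}\qquad\sum_{x\in V_j}w_i(x,z)\le1.
\end{equation}
We will construct sets $[t]=I_0\supseteq I_1\supseteq\dots\supseteq I_L$ and vertices $x_i^j\in V_j$ for $i\in I_j$ such that
\begin{equation}\label{eq:load}
\sum_{i\in I_j}w_i(x^j_i,z)\le1+\eps\qquad\text{for all }z\in V_{j+1}\cup\dots\cup V_L.
\end{equation}
Choose the $x_i^0\in V_0$ independently and uniformly at random, allowing repetitions. By~\eqref{eq:w} each sum in~\eqref{eq:load} has mean at most $t/|V_0|\le1$ and terms at most $1/K$. So w.h.p.\ \eqref{eq:load} holds for $j=0$.

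Suppose that~\eqref{eq:load} holds for some $j<L$. Define a bipartite graph $B$ by joining $i\in I_j$ to the neighbours of $x^j_i$ in $F_{j+1}^{\tau^i_{j+1}}$. The degrees in $I_j$ lie between $(1-\eps)K$ and~$K$. A vertex $y\in V_{j+1}$ has degree $K\sum_{i\in I_j}w_i(x_i^j,y)\le\Delta$. For $z\in V_{j+2}\cup\dots\cup V_L$ define $\omega_z(iy):=w_i(y,z)\le 1/K$. Then
\[
\omega_z(E(B))=K\sum_{i\in I_j}w_i(x_i^j,z)\le\Delta.
\]
Let $M$ be the matching given by Lemma~\ref{lem:matching}. Let $I_{j+1}$ be the set of matched indices and let $x_i^{j+1}$ be the partner of~$i$. The inequalities $\omega_z(M)\le1+\eps$ are exactly~\eqref{eq:load} for $j+1$, and $|I_{j+1}|\ge(1-4\eps)|I_j|$.

At the end take $I:=I_L$ and the paths $x_i^1,\dots,x_i^L$ for $i\in I$.
\end{proof}

\section{Absorbing by Exchanging Segments}\label{sec:absorb}

Put
\[
m_0:=\lfloor n/\La^{10}\rfloor,\qquad m_1:=\lfloor n/\La^{3}\rfloor,\qquad a:=\lfloor n/\La^6\rfloor,\qquad s:=\lfloor m_0/\La^2\rfloor.
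\]
By Lemma~\ref{lem:reservoir} we can fix an $m_0$-reservoir $Z$ and three $m_1$-reservoirs $R^1,R^2,R^3$, all disjoint. Together they have $o(n)$ vertices. A \emph{new} vertex is one which lies outside them and has not been chosen before. Note that $a\le m_1/\La^2$.

The next lemma follows Montgomery's scheme of distributive absorption~\cite{MontTrees}. Rerouting long paths through a sparse gadget is also the idea behind the sorting networks in~\cite{HMMP}.

\begin{lemma}\label{lem:absorb}
Let $\pi$ be a word of length $a-1$. There are a set $A\supseteq Z$ of size $a+s$ and vertices $f,f'\in A\sm Z$ with the following property. For every $Z'\subseteq Z$ of size $s$ there is a $\pi$-path from $f$ to $f'$ with vertex set $A\sm Z'$.
\end{lemma}

\begin{proof}
Let $z:=|Z|\le3\ell n/\La^{10}$ and take the graph from Lemma~\ref{lem:template}. Identify $z$ vertices of $Z_0$ with $Z$ and delete $z-s$ of the other vertices of~$Z_0$. Call the result~$\Gamma_0$. Then $\Gamma_0-Z'$ has a perfect matching for every $Z'\subseteq Z$ of size~$s$. Obtain $\Gamma$ from $\Gamma_0$ by placing $2\ell$ further vertices on each edge. Since this number is even, $\Gamma$ is bipartite and
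\begin{equation}\label{eq:robust}
\Gamma-Z'\text{ has a perfect matching for every }Z'\subseteq Z\text{ of size }s.
\end{equation}
Let $Q$ and $U$ be the classes of $\Gamma$, where $Z\subseteq U$. We have $|Q|,e(\Gamma)\le10^3\ell z$, and all degrees are at most $100$.

\medskip\noindent\emph{Choosing the slots.}
Among the $a$ positions of a $\pi$-path choose at least $a/3\ell$ disjoint intervals of $\ell+5$ positions, called \emph{slots}. Do this so that at least $\ell$ positions lie strictly between any two slots, and strictly between any slot and either end of the path. Each slot carries a subword of $\pi$ of length $\ell+4$, and there are only $k^{\ell+4}=n^{o(1)}$ such words. So we can form at least
\[
\frac{a}{3\ell(100\ell+1)}-k^{\ell+4}\ge10^3\ell z\ge|Q|
\]
disjoint groups, each of $100\ell+1$ slots with the same word. Give each $q\in Q$ its own group, and let $\tau^q=\tau^q_1\dots\tau^q_{\ell+4}$ be its word. From this group choose distinct slots $S_q$ and $S_e^1,\dots,S_e^\ell$ for each edge $e$ of $\Gamma$ at~$q$. Forget all other slots.

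\medskip\noindent\emph{Round 1.}
Map the vertices of $\Gamma_0-Z$ to new vertices. Apply Lemma~\ref{lem:connect} with $R^1$, with one request for each edge of $\Gamma_0$, to embed $\Gamma$ so that
\[
u\to_{\tau^q_2}q\qquad\text{for every edge $qu$ of $\Gamma$ with $q\in Q$.}
\]
This can be expressed by requests because our family of digraphs is closed under reversal. From now on we regard $V(\Gamma)$ as a subset of~$V$.

\medskip\noindent\emph{Round 2.}
For each $q\in Q$ choose new vertices $x_q,y_q,q'$. Apply Lemma~\ref{lem:connect} with $R^2$ to find, for each edge $e=qu$ of $\Gamma$, two paths
\begin{align*}
x_q&=x_e^0,\ b_e^1,\ x_e^1,\ b_e^2,\ \dots,\ b_e^\ell,\ x_e^\ell,\ b_e^{\ell+1}=u,\\
y_q&=y_e^0,\ c_e^1,\ y_e^1,\ c_e^2,\ \dots,\ c_e^\ell,\ y_e^\ell,\ c_e^{\ell+1}=q',
\end{align*}
such that
\begin{equation}\label{eq:fit}
x_e^j\to_{\tau^q_1}b_e^i\quad\text{and}\quad c_e^i\to_{\tau^q_{\ell+4}}y_e^j\qquad\text{whenever }0\le j\le\ell\text{ and }1\le i\in\{j,j+1\}.
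\end{equation}

\medskip\noindent\emph{Round 3.}
Assign $x_q$ and $y_q$ to the first and last position of $S_q$. For $j\in[\ell]$ assign $x_e^j$ and $y_e^j$ to the first and last position of $S^j_e$. Assign new vertices $f,f'$ to the two ends of the whole path. Apply Lemma~\ref{lem:connect} with $R^3$ to find
\begin{itemize}
\item for each edge $e=qu$ and each $j\in[\ell]$, a $(\tau^q_2\dots\tau^q_{\ell+3})$-path $F_e^j$ from $b_e^j$ to $c_e^j$;
\item for each $q\in Q$, a $(\tau^q_3\dots\tau^q_{\ell+3})$-path $T_q$ from $q$ to $q'$;
\item paths following the appropriate subwords of $\pi$ from $f$ to the first slot, between consecutive slots, and from the last slot to~$f'$.
\end{itemize}

In each round every vertex is an end at most $100$ times, no end lies in the reservoir being used, and every path has at least $\ell$ internal vertices. Rounds 1 and 2 use $O(\ell^2z)\le a$ internal vertices. Round 3 uses at most $a$, because there is one path $F_e^j$ or $T_q$ for each slot, and it is shorter than a slot. So Lemma~\ref{lem:connect} does apply. Let $A$ consist of $Z$ and all vertices chosen above.

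\medskip\noindent\emph{Filling the slots.}
Only the interiors of the slots remain to be filled. For an edge $e=qu$ let $F_e^{\ell+1}$ be $u$ followed by~$T_q$. By Round 1 this is a $(\tau^q_2\dots\tau^q_{\ell+3})$-path from $b_e^{\ell+1}$ to $c_e^{\ell+1}$. By~\eqref{eq:fit}, the interior of $S_e^j$ can be filled with either $F_e^j$ or $F_e^{j+1}$, and the interior of $S_q$ can be filled with $F_e^1$ for any edge $e$ at~$q$.

Given $Z'$, let $M$ be a perfect matching of $\Gamma-Z'$, which exists by~\eqref{eq:robust}. If $e\notin M$, fill $S_e^j$ with $F_e^j$ for all $j\in[\ell]$. If $e=qu\in M$, fill $S_q$ with $F_e^1$ and fill $S_e^j$ with $F_e^{j+1}$ for all $j\in[\ell]$. Every slot is now filled. Each $F_e^j$ with $j\le\ell$, each $T_q$ and each vertex of $U\sm Z'$ has been used exactly once, and no vertex of $Z'$ has been used. So we have a $\pi$-path from $f$ to $f'$ with vertex set $A\sm Z'$. In particular $|A|=a+s$.
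\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $C$ be a cycle of $n$ positions whose edges are labelled by~$\sigma$. Let $C_0$ be an interval of $a$ positions. Apply Lemma~\ref{lem:absorb} to its word to obtain $A$, $f$ and~$f'$.

Apply Lemma~\ref{lem:small}(ii) to $A$ with $\rho=1/100$ to obtain $A^*$, and put $U:=V\sm A^*$. Then $|A^*\sm A|\le n/\La^{100}$ and $|U|\ge(1-\nu)n$. Our family is closed under reversal, so $\delta^0(H_c[U])\ge d/3-d/100\ge d/4$ for all~$c$. Let $t:=\lfloor(1-\eps)|U|/L\rfloor$ and divide $C$ into consecutive disjoint intervals
\[
C_0,\ G_1,\ P_1,\ G_2,\ P_2,\ \dots,\ G_t,\ P_t,\ G^*,
\]
where each $G_i$ has $\ell$ positions and each $P_i$ has $L$ positions. This is possible because $tL\le|U|\le n-a-s$ and $t\ell\le n/\La^{13}$. These bounds also show that $G^*$ has at least $s-t\ell\ge s/2$ positions.

By Lemma~\ref{lem:cover} we can embed all but at most $4\eps Lt$ of the $P_i$ disjointly into~$U$. The number of vertices of $V\sm A$ which are still unused is at most
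\[
n/\La^{100}+\eps n+L+4\eps Ln\le n/\La^{15}.
\]
Assign these vertices to the positions $\ell+1,2(\ell+1),\dots$ of~$G^*$. This takes up less than half of~$G^*$. Assign $f$ and $f'$ to the ends of~$C_0$.

All of $V\sm A$ has now been used, so exactly $s$ positions outside $C_0$ are empty. Each maximal interval of such positions has at least $\ell$ elements, and the vertices assigned to its two neighbours lie outside~$Z$. Since $s\le m_0/\La^2$, Lemma~\ref{lem:connect} allows us to fill all these intervals using a set $Z'\subseteq Z$ of size~$s$. Finally, by Lemma~\ref{lem:absorb} we can embed $C_0$ onto $A\sm Z'$ with ends $f$ and~$f'$. This gives the required ordering of~$V$. \qed

\section{Subgraphs of Random Graphs}\label{sec:random}

In this section we regard a graph as a digraph with both directions of each edge. The first lemma shows that in a host satisfying (E2) our degree conditions imply expansion. Part (ii) adapts the counting used for dense oriented graphs in~\cite{KKO,KOT}.

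\begin{lemma}\label{lem:degree}
Let $0<\alpha<1/8$, $\nu:=\alpha/10^6$ and $\lambda\le\nu d$. Let $G$ be a digraph satisfying \textup{(E2)} and let $H$ be a spanning subdigraph of~$G$. Then $H$ is a $(d,\lambda,\nu)$-expander in each of the following cases.
\begin{itemize}
\item[(i)] $\delta^0(H)\ge(1/2+\alpha)d$.
\item[(ii)] $G$ is a graph, $H$ is oriented and $\delta^0(H)\ge(3/8+\alpha)d$.
\end{itemize}
\end{lemma}

\begin{proof}
Only (E3) needs proof, so let $X,Y$ be as in (E3). In case (i) we may assume by symmetry that $|Y|\ge(1-\nu)n/2$. Applying (E2) to $X$ and $V(G)\sm Y$ gives
\[
e_H(X,Y)\ge(\alpha-\nu/2)d|X|-\lambda n\ge\nu dn.
\]

In case (ii) put $\delta:=3/8+\alpha$ and suppose that $e_H(X,Y)<\nu dn$. Let $X\sm Y$, $X\cap Y$, $Y\sm X$ and $V(G)\sm(X\cup Y)$ have sizes $an$, $bn$, $cn$ and $gn$ respectively. Then $g\le b+\nu$. Since $H$ is oriented, $e_H(S,T)+e_H(T,S)\le e_G(S,T)$ for all $S$ and~$T$. We count the edges starting in $X\sm Y$, those ending in $Y\sm X$, and those starting or ending in $X\cap Y$. Using (E2) for $G$ we obtain
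\begin{gather*}
\delta a\le a(a/2+g)+5\nu,\qquad\delta c\le c(c/2+g)+5\nu,\\
2\delta b\le b(a+c+g)+5\nu,\qquad\delta b\le b(\min\{a,c\}+g)+5\nu.
\end{gather*}
Let $\beta:=10^{-3}$ and $\xi:=5\nu/\beta=\alpha/200$. If $a,b,c\ge\beta$ then the first three inequalities give
\[
8\delta\le3(a+c)+6g+6\xi\le3+3\nu+6\xi.
\]
If $b<\beta$ then $a,c\ge\beta$, and the first two give $2\delta\le1/2+2(\beta+\nu+\xi)$. If $b\ge\beta>\min\{a,c\}$ then the last two give $3\delta\le1+\beta+\nu+2\xi$. Each of these contradicts the definition of~$\delta$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $d=np\ge(\log n)^{1000}$ and $\lambda:=100\sqrt d\log n$. Then w.h.p.\ both $D(n,p)$ and $G(n,p)$ satisfy \textup{(E2)}.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider sets with $1\le|X|\le|Y|$. W.h.p.\ all indegrees and outdegrees are at most $2d$. If $|Y|\ge d|X|$ this gives $e(X,Y)\le2d|X|\le2\sqrt{d|X||Y|}$. Otherwise put $\mu:=p|X||Y|$ and $h:=\lambda\sqrt{|X||Y|}$. Then $h\ge100|Y|\log n$ and $h^2/\mu=10^4n(\log n)^2$. The variable $e(X,Y)$ has mean at most $\mu$ and is a sum of independent variables in $[0,2]$. By Bernstein's inequality,
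\[
\Pr(e(X,Y)>\mu+h)\le\exp\Bigl(-\frac{h^2}{4\mu+4h/3}\Bigr)\le n^{-10|Y|}.
\]
A union bound over $X$ and $Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:digraph} and~\ref{thm:oriented} and Corollary~\ref{cor:pattern}]
We may assume that $\alpha<1/8$ and that the random host satisfies the conclusion of Lemma~\ref{lem:random}. For large $n$ we have $1\le\lambda\le d/(\log n)^{400}$. By Lemma~\ref{lem:degree}, each subdigraph in the three statements is a $(d,\lambda,\alpha/10^6)$-expander. For the theorems apply Theorem~\ref{thm:main} to $H$ and its reverse. For the corollary apply it to $G_1,\dots,G_k$.
\end{proof}

We used randomness only through (E2). By the expander mixing lemma, Theorem~\ref{thm:oriented} and Corollary~\ref{cor:pattern} therefore remain true for large $n$ if $G(n,p)$ is replaced by any $(n,d,\lambda)$-graph with $\lambda\le d/(\log n)^{400}$ and $np$ is replaced by~$d$.

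\begin{thebibliography}{99}

\bibitem{AY} N.~Alon and R.~Yuster, On a hypergraph matching problem, \emph{Graphs Combin.} 21 (2005).

\bibitem{BMPS} C.~Bowtell, P.~Morris, Y.~Pehova and K.~Staden, Universality for transversal Hamilton cycles, \emph{Bull. Lond. Math. Soc.} 57 (2025).

\bibitem{DeB} L.~DeBiasio, Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof, arXiv:2610.09072.

\bibitem{DKMOT} L.~DeBiasio, D.~K\"uhn, T.~Molla, D.~Osthus and A.~Taylor, Arbitrary orientations of Hamilton cycles in digraphs, \emph{SIAM J. Discrete Math.} 29 (2015).

\bibitem{DM} L.~DeBiasio and T.~Molla, Semi-degree threshold for anti-directed Hamiltonian cycles, \emph{Electron. J. Combin.} 22 (2015).

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020).

\bibitem{FL} A.~Ferber and E.~Long, Packing and counting arbitrary Hamilton cycles in random digraphs, \emph{Random Structures Algorithms} 54 (2019).

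\bibitem{FNNPS} A.~Ferber, R.~Nenadov, A.~Noever, U.~Peter and N.~\v{S}kori\'c, Robust Hamiltonicity of random directed graphs, \emph{J. Combin. Theory Ser. B} 126 (2017).

\bibitem{Hag} R.~H\"aggkvist, Hamilton cycles in oriented graphs, \emph{Combin. Probab. Comput.} 2 (1993).

\bibitem{HT95} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in digraphs, \emph{J. Graph Theory} 19 (1995).

\bibitem{Haxell} P.~E.~Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).

\bibitem{HSS} D.~Hefetz, A.~Steger and B.~Sudakov, Random directed graphs are robustly Hamiltonian, \emph{Random Structures Algorithms} 49 (2016).

\bibitem{HMMP} J.~Hyde, N.~Morrison, A.~M\"uyesser and M.~Pavez-Sign\'e, Spanning trees in pseudorandom graphs via sorting networks, \emph{Proc. Amer. Math. Soc.} 153 (2025).

\bibitem{KeKO} P.~Keevash, D.~K\"uhn and D.~Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs, \emph{J. Lond. Math. Soc.} 79 (2009).

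\bibitem{Kelly} L.~Kelly, Arbitrary orientations of Hamilton cycles in oriented graphs, \emph{Electron. J. Combin.} 18 (2011).

\bibitem{KKO} L.~Kelly, D.~K\"uhn and D.~Osthus, A Dirac-type result on Hamilton cycles in oriented graphs, \emph{Combin. Probab. Comput.} 17 (2008).

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982).

\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010).

\bibitem{LS} C.~Lee and B.~Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012).

\bibitem{MontTrees} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).

\bibitem{MontRes} R.~Montgomery, Hamiltonicity in random directed graphs is born resilient, \emph{Combin. Probab. Comput.} 29 (2020).

\bibitem{MontCyc} R.~Montgomery, Spanning cycles in random directed graphs, \emph{Random Structures Algorithms} 65 (2024).

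\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).

\bibitem{Taylor} A.~Taylor, The regularity method for graphs and digraphs, MSci thesis, University of Birmingham, 2013.

\bibitem{WWZ} G.~Wang, Y.~Wang and Z.~Zhang, Arbitrary orientations of cycles in oriented graphs, arXiv:2504.09794.

\end{thebibliography}
\end{document}
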